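\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Closed hypersurfaces with biharmonic Gauss map]
{Closed hypersurfaces with proper biharmonic Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every $m\geq 2$, there exists a closed, embedded, real analytic hypersurface in $\mathbb{R}^{m+1}$ whose Gauss map is biharmonic and not harmonic. These hypersurfaces are diffeomorphic to $\mathbb{S}^m$ and, for $m\geq 3$, they are strictly convex. Hence the theorems of Alexandrov and Hopf, and that of Liebmann in dimension $m\geq 3$, do not extend from harmonic to biharmonic Gauss maps.

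We also study the ratio $Q$ between the largest and the smallest principal curvature of a closed strictly convex hypersurface with biharmonic Gauss map. We show that: (i) if $m\geq 3$ and $Q^2\leq 1+1/(3m-3)$, then the hypersurface is a round sphere; (ii) for $m\geq 9$ our examples satisfy $Q\leq 1+9/(m-8)$, so the order $1/m$ in (i) is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map $\varphi:M\to N$ between Riemannian manifolds is called {\em biharmonic} if its tension field $\tau(\varphi)=\trace\nabla d\varphi$ solves
\begin{equation}\label{eq: bih}
\tau_2(\varphi)=-\Delta\tau(\varphi)-\trace R^N(d\varphi(\cdot),\tau(\varphi))d\varphi(\cdot)=0.
\end{equation}
By a computation of Jiang \cite{J86}, this is the Euler--Lagrange equation of the {\em bienergy}
$$
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,v_g.
$$
Harmonic maps satisfy \eqref{eq: bih} trivially, and the remaining solutions are said to be {\em proper biharmonic}.

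An oriented hypersurface $M^m$ in $\mathbb{R}^{m+1}$ carries two natural maps, the inclusion and the Gauss map $G:M\to\mathbb{S}^m$. The first one is never proper biharmonic. This is the conjecture of B-Y.~Chen for hypersurfaces, recently proved in all dimensions (see \cite{FHY26} and the references therein). As for the second one, Ruh and Vilms \cite{RV70} showed that $G$ is harmonic if and only if $M$ has constant mean curvature (CMC). The classical theorems on CMC hypersurfaces can therefore be read as follows: {\em a closed hypersurface with harmonic Gauss map is a round sphere if it is strictly convex (Liebmann), if it is a surface of genus zero (Hopf), or if it is embedded (Alexandrov)}; see \cite{A58,H83}.

The biharmonic version of the Ruh--Vilms problem was introduced by Balmu\c s, Montaldo and Oniciuc in \cite{BMO10}. They characterized the submanifolds with biharmonic Gauss map and found proper examples among hypercones. For closed hypersurfaces, rigidity results were obtained under the assumption that the biharmonic stress-energy tensor of $G$ vanishes (see \cite{LMO07,Z07}). To our knowledge, it has remained open, in every dimension $m\geq2$, whether a closed hypersurface can have proper biharmonic Gauss map. In this paper we settle this question.

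In Section~\ref{sec: gauss} we recall the equation of the problem and its known solutions. In Section~\ref{sec: rigidity} we prove that, for $m\geq3$, a closed hypersurface with biharmonic Gauss map and sufficiently pinched principal curvatures is a round sphere (Theorem~\ref{th: pinching}).

Sections~\ref{sec: rotation} and \ref{sec: closed} contain the main construction. We show that there exist closed embedded hypersurfaces of revolution with proper biharmonic Gauss map, which are strictly convex for $m\geq 3$ (Theorem~\ref{th: convex}). For $m=2$ there is again an embedded sphere with this property (Theorem~\ref{th: surface}), but no convex surface of revolution has it (Proposition~\ref{prop: no_convex}). The proofs use a shooting argument for the profile curve, a method familiar from the work of Hsiang on CMC hypersurfaces \cite{H82}. The degeneration of the curves is ruled out by a monotonicity property which persists as the shooting parameter varies.

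In Section~\ref{sec: ratio} we estimate the principal curvatures of the convex examples and deduce that the pinching constant of Theorem~\ref{th: pinching} has the right order in $m$ (Theorem~\ref{th: ratio}).

\vspace{2mm}

{\bf Conventions.}
Hypersurfaces are smooth, connected and oriented, and carry the induced metric; {\em closed} means compact without boundary. We write $A=-dG$ for the shape operator and $h=\trace A$, so that $h/m$ is the mean curvature. {\em Strictly convex} means that $A$ is positive definite. Our signs are $\Delta=-\trace\nabla^2$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We always assume $m\geq2$ and put
$$
p=m-1.
$$

\section{Hypersurfaces with biharmonic Gauss map}\label{sec: gauss}

All our results rest on the following characterization.

\begin{theorem}[\cite{BMO10}]\label{th: charact}
The Gauss map of a hypersurface $M^m$ in $\mathbb{R}^{m+1}$ is biharmonic if and only if
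\begin{equation}\label{eq: gauss}
\Delta\grad h=|A|^2\grad h-A^2(\grad h).
\end{equation}
It is proper biharmonic if and only if, in addition, $h$ is not constant.
\end{theorem}

Indeed, $G^{-1}T\mathbb{S}^m$ is identified with $TM$, together with its metric and connection. The Codazzi equation gives $\tau(G)=-\grad h$, and the curvature term in \eqref{eq: bih} is
$\trace R^{\mathbb{S}^m}(A\,\cdot,\tau(G))A\,\cdot=(A^2-|A|^2)\tau(G)$.

The basic non-CMC solutions of \eqref{eq: gauss} are the following (see \cite{BMO10}).

\begin{list}{}{\leftmargin=2.5em\labelwidth=2em\itemsep=1.5mm\topsep=2mm}
\item[{\bf G1}.] The cylinders over plane curves whose curvature is a polynomial of degree $1$ or $2$ in the arc length.
\item[{\bf G2}.] The cones over the non-minimal CMC hypersurfaces of $\mathbb{S}^m$, $m\geq4$, whose shape operator has squared norm $3(m-3)$. Explicit ones are generated by isoparametric hypersurfaces.
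\end{list}

None of these is closed. We are thus led to ask: {\it must a closed hypersurface with biharmonic Gauss map be CMC, at least when it is embedded, or strictly convex}?

\section{A rigidity result for convex hypersurfaces}\label{sec: rigidity}

For a closed strictly convex hypersurface $M$ with principal curvatures $\lambda_1\leq\dots\leq\lambda_m$, we set
$$
Q(M)=\frac{\max_M\lambda_m}{\min_M\lambda_1}.
$$
When $Q(M)$ is near $1$, the above question has a positive answer.

\begin{theorem}\label{th: pinching}
Let $M^m$, $m\geq3$, be a closed strictly convex hypersurface in $\mathbb{R}^{m+1}$ with biharmonic Gauss map. If
$$
Q(M)^2\leq 1+\frac{1}{3(m-1)},
$$
then $M$ is a round sphere.
\end{theorem}

\begin{proof}
After a homothety we have $\lambda_i\geq1$ and $\lambda_i^2\leq L=1+1/(3p)$ for all $i$. Put $V=\grad h$ and let $T=\nabla V$ be the Hessian of $h$. At a given point take an orthonormal basis of principal directions, denote by $v_l$ the components of $V$, and set
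$$
\alpha_l=\sum_{i\neq l}\lambda_i^2,\qquad \rho_l=\sum_{i\neq l}\lambda_i\lambda_l.
$$
The $\rho_l$ are the eigenvalues of the Ricci tensor. Equation \eqref{eq: gauss} and the Ricci identity read
\begin{equation}\label{eq: divT}
(\Div T)_l=-\alpha_lv_l,\qquad (\grad\trace T)_l=-(\alpha_l+\rho_l)v_l.
\end{equation}
We multiply by $v_l$, sum, and integrate by parts. The result is
\begin{equation}\label{eq: intT}
\int_M\big(m|T|^2-(\trace T)^2\big)=\int_M\sum_l(p\alpha_l-\rho_l)v_l^2.
\end{equation}
By the Ricci identity and the Gauss equation we also have
\begin{equation}\label{eq: ricciT}
\begin{gathered}
T_{ii,l}-T_{il,i}=-\lambda_i\lambda_lv_l\quad (i\neq l),\\
\frac12\sum_{i,j,l}(T_{ij,l}-T_{il,j})^2=\sum_l\lambda_l^2\alpha_lv_l^2.
\end{gathered}
\end{equation}

We use the standard integral formula for a symmetric tensor (see \cite{BE69}),
\begin{align*}
\int_M|\nabla T|^2=\int_M\Big(&\frac12\sum_{i,j,l}(T_{ij,l}-T_{il,j})^2+|\Div T|^2\\
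&-\sum_{i<j}K_{ij}(t_i-t_j)^2\Big),
\end{align*}
where the $t_i$ are the eigenvalues of $T$ and the $K_{ij}$ are the sectional curvatures of the planes spanned by the corresponding eigenvectors. All sectional curvatures of $M$ are at least $1$, so the last sum is at least $m|T|^2-(\trace T)^2$. Together with \eqref{eq: divT}, \eqref{eq: intT} and \eqref{eq: ricciT}, this yields
\begin{equation}\label{eq: upper}
\int_M|\nabla T|^2\leq\int_M\sum_l\big(\lambda_l^2\alpha_l+\alpha_l^2-p\alpha_l+\rho_l\big)v_l^2.
\end{equation}

Next we bound $|\nabla T|^2$ from below. Fix $l$ and put $x_i=T_{il,i}-\frac13\lambda_i\lambda_lv_l$ for $i\neq l$. From \eqref{eq: ricciT} and \eqref{eq: divT},
\begin{gather*}
2T_{il,i}^2+T_{ii,l}^2=3x_i^2+\frac23\lambda_i^2\lambda_l^2v_l^2,\\
T_{ll,l}+\sum_{i\neq l}x_i=-\Big(\alpha_l+\frac{\rho_l}{3}\Big)v_l.
\end{gather*}
The Cauchy--Schwarz inequality, applied to $T_{ll,l}^2+3\sum_{i\neq l}x_i^2$, then gives
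\begin{equation}\label{eq: lower}
|\nabla T|^2\geq\sum_l\Big(\frac{(3\alpha_l+\rho_l)^2}{3(p+3)}+\frac23\lambda_l^2\alpha_l\Big)v_l^2.
\end{equation}
Comparing \eqref{eq: upper} and \eqref{eq: lower}, we find $\int_M\sum_lq_lv_l^2\geq0$, where
$$
q_l=\alpha_l(\alpha_l-p)+\frac13\lambda_l^2\alpha_l+\rho_l-\frac{(3\alpha_l+\rho_l)^2}{3(p+3)}.
$$
Both $\alpha_l$ and $\rho_l$ lie in $[p,pL]$. Since $p\geq2$, we have $L\leq7/6$ and
$$
\frac{q_l}{p}\leq\frac L3+\frac{L^2}{3}+L-\frac{16p}{3(p+3)}\leq\frac{217}{108}-\frac{32}{15}<0.
$$
Hence $V=0$. So $M$ is a closed strictly convex CMC hypersurface, that is, a round sphere.
\end{proof}

\section{Hypersurfaces of revolution with biharmonic Gauss map}\label{sec: rotation}

Let $(r(s),z(s))$, $r>0$, be a plane curve with $r'=\cos\theta$ and $z'=\sin\theta$. It generates the hypersurface
$$
(s,\omega)\longmapsto(r(s)\omega,z(s)),\qquad\omega\in\mathbb{S}^{p},
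$$
with metric $ds^2+r^2g_{\mathbb{S}^p}$ and Gauss map $G=(-\sin\theta\,\omega,\cos\theta)$. Its principal curvatures are
$$
\kappa=\theta'\qquad\text{and}\qquad\mu=\frac{\sin\theta}{r},
$$
with multiplicities $1$ and $p$, so that $h=\kappa+p\mu$. For any function $u=u(s)$,
$$
\Delta(u\,\partial_s)=\Big(-r^{-p}(r^pu')'+\frac{p\cos^2\theta}{r^2}\,u\Big)\partial_s,
$$
while $|A|^2-\kappa^2=p\mu^2$. We put $Y=-h'$ and write $Y=ay$, where the constant $a$ will serve as a parameter. Theorem~\ref{th: charact} takes the following form.

\begin{proposition}\label{prop: ode}
A hypersurface of revolution has biharmonic Gauss map if and only if, for some constant $a$ and some function $y$,
\begin{equation}\label{eq: system}
\begin{cases}
r'=\cos\theta,\qquad \theta'=h-\dfrac{p\sin\theta}{r},\qquad h'=-ay,\vspace{2mm}\\
(r^py')'=p\,r^{p-2}\cos(2\theta)\,y.
\end{cases}
\end{equation}
\end{proposition}

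To a solution of \eqref{eq: system} we associate the functions
\begin{gather*}
E=\frac yr,\qquad \psi=r\cos\theta,\qquad W=r^p(y'\psi-y\psi'),\\
P=r^m\Big(\kappa Y'+\frac12Y^2\Big)-r^pY\cos\theta\,\big(p\mu-(p-1)\kappa\big).
\end{gather*}
At a point where $\theta=\pi/2$,
\begin{equation}\label{eq: equator}
W=r^my\kappa,\qquad P=r^m\Big(\kappa Y'+\frac12Y^2\Big).
\end{equation}

\begin{lemma}\label{lem: identities}
Every solution of \eqref{eq: system} satisfies
\begin{subequations}
\begin{align}
\big(r^m(\mu-\kappa)\big)'&=r^mY,\label{eq: flux}\\
(r^{p+2}E')'&=-r^{p+2}\mu(p\mu-\kappa)E,\label{eq: E}\\
W'&=r^my\big(\kappa(\kappa+3\mu)\cos\theta-Y\sin\theta\big),\label{eq: W}\\
P'&=r^pY\Big(\frac{3-p}{2}\,Y\cos\theta-(p-1)\kappa^2\sin\theta\Big).\label{eq: P}
\end{align}
\end{subequations}
Moreover, \eqref{eq: E} can replace the last equation of \eqref{eq: system}.
\end{lemma}

\begin{proof}
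The first three equations of \eqref{eq: system} give
\begin{equation}\label{eq: codazzi}
\mu'=-\frac{\cos\theta}{r}(\mu-\kappa),\qquad \kappa'=-Y+\frac{p\cos\theta}{r}(\mu-\kappa),
\end{equation}
and \eqref{eq: flux} follows. Consider the operator
$$
\mathcal{L}u=-r^{-p}(r^pu')'+\frac{p\cos(2\theta)}{r^2}\,u.
$$
From \eqref{eq: codazzi} we get $(r\kappa)'=-rY+\cos\theta\,(p\mu-(p-1)\kappa)$ and
\begin{align*}
\mathcal{L}r&=-r\mu(p\mu-\kappa),\\
\mathcal{L}\psi&=r\big(\kappa(\kappa+3\mu)\cos\theta-Y\sin\theta\big),\\
\mathcal{L}(r\kappa)&=rY'+2Y\cos\theta-(p-1)\kappa^2\sin\theta.
\end{align*}
The last equation of \eqref{eq: system} is $\mathcal{L}y=0$, and for every $u$
$$
\big(r^p(y'u-yu')\big)'=r^p(y\,\mathcal{L}u-u\,\mathcal{L}y).
$$
The choice $u=r$ shows that $\mathcal{L}y=0$ is equivalent to \eqref{eq: E}, and $u=\psi$ gives \eqref{eq: W}. Since $P=r^p\big(Y'r\kappa-Y(r\kappa)'\big)-\frac12r^mY^2$, the choice $u=r\kappa$ gives \eqref{eq: P}.
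\end{proof}

\begin{remark}
For $Y=0$, equation \eqref{eq: flux} is the usual first integral of the Delaunay hypersurfaces. Identity \eqref{eq: P} comes from pairing $\tau_2(G)$ with the image under $dG$ of the conformal vector field $r\partial_s$, in the spirit of Jiang's conservation law \cite{J87}.
\end{remark}

We shall need the solutions which start on the axis of rotation.

\begin{lemma}\label{lem: pole}
For every $a\in\mathbb{R}$, the system \eqref{eq: system} has a real analytic solution with
$$
r(0)=\theta(0)=0,\qquad\kappa(0)=\mu(0)=E(0)=1,
$$
depending analytically on $a$. The corresponding hypersurface extends analytically across the axis.
\end{lemma}

\begin{proof}
We look for $h$ and $E$ as functions of $\xi=r^2$ and $a$. Fix $a_0>0$ and consider the pairs $(h,E)$ of holomorphic functions on $\{|\xi|<\varepsilon,\ |a|<a_0\}$ with $|h-m|\leq1$ and $|E-1|\leq1$. For such a pair define
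\begin{gather*}
\mu(\xi)=\int_0^1t^ph(t^2\xi)\,dt,\qquad c=\sqrt{1-\xi\mu^2},\\
F(\xi)=\int_0^1t^{p+2}\,\frac{\mu(2p\mu-h)E}{c}(t^2\xi)\,dt,
\end{gather*}
and then
$$
\tilde h(\xi)=m-a\xi\int_0^1t\,\frac Ec(t^2\xi)\,dt,\qquad
\tilde E(\xi)=1-\xi\int_0^1t\,\frac Fc(t^2\xi)\,dt.
$$
Because of the factor $\xi$, for small $\varepsilon$ the map $(h,E)\mapsto(\tilde h,\tilde E)$ is a contraction of this set in the supremum norm. Its fixed point is real for real $\xi$ and $a$.

Set $\sin\theta=r\mu(r^2)$, $ds=dr/c$ and $y=rE$. Differentiating the integral equations, we obtain $\theta'=h-p\mu$, $h'=-ay$ and \eqref{eq: E}, hence \eqref{eq: system}. Finally, $dz/dr=r\mu/c$, so $z$ is an analytic function of $r^2$.
\end{proof}

We continue this solution to its maximal interval in the region $r>0$, where \eqref{eq: system} is a regular analytic system, and call it the {\em solution with parameter $a$}. Note that $W(0)=P(0)=0$. For $a=0$ we get the unit sphere, $r=\sin s$, $\theta=s$. For $a\neq0$ the function $h$ is not constant.

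\begin{lemma}\label{lem: closing}
Let $a\neq0$. Assume that, for some $\sigma>0$, the solution with parameter $a$ satisfies $0<\theta<\pi$ on $(0,\sigma]$ and
$$
\theta(\sigma)=\frac\pi2,\qquad y(\sigma)=0.
$$
Then it generates a closed, embedded, real analytic hypersurface, diffeomorphic to $\mathbb{S}^m$ and symmetric in the hyperplane $z=z(\sigma)$, whose Gauss map is proper biharmonic.
\end{lemma}

\begin{proof}
The functions $(r,\pi-\theta,h,-y)(2\sigma-s)$ solve \eqref{eq: system} and have the same Cauchy data at $s=\sigma$ as $(r,\theta,h,y)(s)$. Hence the profile curve is symmetric and returns to the axis at $s=2\sigma$. The hypersurface is analytic at both poles by Lemma~\ref{lem: pole}, and it is embedded because $z'=\sin\theta>0$ on $(0,2\sigma)$. Equation \eqref{eq: gauss} holds away from the poles, and therefore everywhere.
\end{proof}

The sign of $W$ controls the shape of the profile curve, as we now show.

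\begin{lemma}\label{lem: monotone}
Let $a>0$ and assume that the solution with parameter $a$ satisfies $0<\theta<\pi/2$ and $W\geq0$ on $(0,\sigma)$. Then the following hold on this interval.
\begin{itemize}
\item[(i)] The function $\zeta=Y/(r\cos\theta)$ is non-decreasing and $\zeta\geq a$. In particular, $y>0$.
\item[(ii)] The function $(\mu-\kappa)/r^2$ is non-decreasing and at least $a/(m+2)$.
\item[(iii)] Both $\mu$ and $\kappa$ are strictly decreasing and, with $r$ as the variable,
$$
-\frac{d\kappa}{dr}\geq\frac{3r\zeta}{m+2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $(y/\psi)'=W/(r^p\psi^2)\geq0$ and $y/\psi\to1$ as $s\to0$, which proves (i). Since $r'>0$, we can regard $\zeta$ as a function of $r$. Integrating \eqref{eq: flux}, we find
$$
\frac{\mu-\kappa}{r^2}=\int_0^1t^{m+1}\zeta(tr)\,dt.
$$
This gives (ii), and also $\mu-\kappa\leq r^2\zeta/(m+2)$. By \eqref{eq: codazzi}, $d\mu/dr<0$ and
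$$
-\frac{d\kappa}{dr}=r\zeta-\frac{p(\mu-\kappa)}{r}\geq\Big(1-\frac{m-1}{m+2}\Big)r\zeta,
$$
so (iii) holds.
\end{proof}

\section{Closed hypersurfaces with proper biharmonic Gauss map}\label{sec: closed}

We now increase $a$, starting from the round sphere, for as long as the curve reaches $\theta=\pi/2$ with $W$ positive.

\begin{defi}
A number $a\geq0$ is {\em admissible} if there exists $s_0=s_0(a)>0$ such that the solution with parameter $a$ satisfies
$$
0<\theta<\frac\pi2\ \text{ on }(0,s_0),\qquad\theta(s_0)=\frac\pi2,\qquad W>0\ \text{ on }(0,s_0].
$$
\end{defi}

If $a$ is admissible, then $y\geq\psi>0$ on $(0,s_0)$, and \eqref{eq: equator} shows that
\begin{equation}\label{eq: transversal}
y(s_0)>0,\qquad\kappa(s_0)>0.
\end{equation}

\begin{proposition}\label{prop: critical}
There exist $a_*>0$ and $s_*>0$ with the following properties.
\begin{itemize}
\item[(i)] Every $a\in[0,a_*)$ is admissible, $s_0$ is continuous on $[0,a_*)$, and $s_0(a_j)\to s_*$ for some sequence $a_j\nearrow a_*$.
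\item[(ii)] The solution with parameter $a_*$ is defined on $[0,s_*]$. It satisfies $0<\theta<\pi/2$, $\kappa>0$, $y>0$ and $W>0$ on $(0,s_*)$, and
$$
\theta(s_*)=\frac\pi2,\qquad y(s_*)\,\kappa(s_*)=0.
$$
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1. The set of admissible numbers contains $0$ and is open in $[0,\infty)$.}
For $a=0$, equation \eqref{eq: W} becomes $W'=4r^my\cos\theta$. As long as $y>0$ and $s<\pi/2$, we thus have $W>0$ and $y\geq\psi$. Consequently $y$ has no zero in $(0,\pi/2)$, and $W>0$ on $(0,\pi/2]$.

By Lemma~\ref{lem: pole} and \eqref{eq: W}, for $a$ in a bounded interval there is a common $\delta>0$ such that $0<\theta<\pi/2$ and $W'>0$ on $(0,\delta]$. Openness and the continuity of $s_0$ now follow from the continuous dependence on $a$ and from $\theta'(s_0)>0$.

\smallskip
{\it Step 2. The set of admissible numbers is bounded.}
Let $a>0$ be admissible. Lemma~\ref{lem: monotone} and \eqref{eq: transversal} give, on $[0,s_0]$,
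$$
0<\kappa\leq\mu\leq1,\qquad\kappa\leq1-\frac{3ar^2}{2(m+2)}.
$$
Since $r\mu=1$ at $s_0$, we obtain
\begin{equation}\label{eq: radius}
1\leq r(s_0)^2<\frac{2(m+2)}{3a}.
\end{equation}
Let $a_*$ be the infimum of the non-admissible numbers $a\geq0$. Then $0<a_*<\infty$ and, by Step~1, $a_*$ is not admissible.

\smallskip
{\it Step 3. Passage to the limit.}
For $a\in[a_*/2,a_*)$, \eqref{eq: radius} provides a uniform bound $r\leq R$ on $[0,s_0]$. By \eqref{eq: E} and Lemma~\ref{lem: monotone}(ii), the function $r^{p+2}E'$ is negative and decreasing on $(0,s_0]$. The same holds on $(0,\delta]$ for $a=a_*$, so its value at $\delta$ is at most $-\gamma$, with $\gamma>0$ independent of $a\in[a_*/2,a_*]$. Therefore
$$
0<E(s)\leq1-\gamma R^{-p-2}(s-\delta),\qquad \delta\leq s\leq s_0,
$$
and $s_0$ is uniformly bounded. On $[\delta,s_0]$ we have $r(\delta)\leq r\leq R$, $0<h\leq m$ and $0<y\leq R$, and $y'$ is bounded by the last equation of \eqref{eq: system}. Thus the solutions stay in a fixed compact subset of the domain of \eqref{eq: system}.

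Choose $a_j\nearrow a_*$ such that $s_0(a_j)$ converges, and call the limit $s_*$. The solution with parameter $a_*$ is then defined on $[0,s_*]$, where it satisfies $\kappa\geq0$ and $W\geq0$, and $\theta(s_*)=\pi/2$. Being analytic and non-constant, $\theta$ is strictly increasing. Hence Lemma~\ref{lem: monotone} applies on $(0,s_*)$ and shows that $y>0$ and $\kappa>0$ there.

\smallskip
{\it Step 4. The function $W$ vanishes at $s_*$ and not before.}
We write \eqref{eq: W} as
$$
W'=r^my\cos\theta\cdot B,\qquad B=\kappa(\kappa+3\mu)-\zeta\,r\sin\theta.
$$
By Lemma~\ref{lem: monotone}, $B$ is strictly decreasing on $(0,s_*)$, and $B(0)=4$. So $W$ is strictly increasing at first and, if $B$ changes sign, strictly decreasing afterwards. As $W(s_*)\geq0$, we conclude that $W>0$ on $(0,s_*)$. Since $a_*$ is not admissible, $W(s_*)=0$, and \eqref{eq: equator} completes the proof.
\end{proof}

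Which of the two factors $y(s_*)$ and $\kappa(s_*)$ vanishes depends on the dimension.

\subsection{The case $m\geq3$}

\begin{theorem}\label{th: convex}
For every $m\geq3$ there exists a closed, strictly convex, real analytic hypersurface of revolution $\Sigma^m$ in $\mathbb{R}^{m+1}$ whose Gauss map is proper biharmonic.
\end{theorem}

\begin{proof}
Consider the solution with parameter $a_*$ and suppose that $\kappa(s_*)=0$. By \eqref{eq: equator}, $P(s_*)\geq0=P(0)$. We shall reach a contradiction by showing that $P'<0$ on $(0,s_*)$.

{\it Case 1}. If $m\geq4$, then $p\geq3$, and $P'<0$ follows at once from \eqref{eq: P} and Proposition~\ref{prop: critical}(ii).

{\it Case 2}. Let $m=3$. We take $r$ as the variable, so that $d(\sin\theta)/dr=\kappa$. Lemma~\ref{lem: monotone}(iii) and $r=\sin\theta/\mu$ give
$$
-\frac{d}{dr}\kappa^2\geq\frac65\,\kappa r\zeta=\frac35\,\frac\zeta\mu\,\frac{d}{dr}\sin^2\theta.
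$$
The function $\zeta/\mu$ is increasing. Integrating from $r$ to $r(s_*)$, we find
$$
\kappa^2\geq\frac35\,\frac\zeta\mu\cos^2\theta=\frac35\,\frac{Y\cos\theta}{\sin\theta}.
$$
Substitution in \eqref{eq: P}, with $p=2$, leads to
$$
P'=r^2Y\Big(\frac12Y\cos\theta-\kappa^2\sin\theta\Big)\leq-\frac16\,r^2Y\kappa^2\sin\theta<0.
$$

In both cases we conclude that $\kappa(s_*)>0$, and then $y(s_*)=0$. Lemma~\ref{lem: closing}, with $\sigma=s_*$, produces the hypersurface $\Sigma^m$. It is strictly convex because $\kappa$ and $\mu$ are positive on $[0,s_*]$.
\end{proof}

The Gauss map of a closed strictly convex hypersurface is a diffeomorphism, so we obtain the following.

\begin{corollary}
For every $m\geq3$ there exists a non-round hypersurface in $\mathbb{R}^{m+1}$, with positive sectional curvature, whose Gauss map is a proper biharmonic diffeomorphism onto $\mathbb{S}^m$.
\end{corollary}

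\begin{remark}
Zhang \cite[Theorem~4]{Z07} proved that a closed, analytic, strictly convex hypersurface in $\mathbb{R}^5$ is a round sphere if the biharmonic stress-energy tensor $S_2$ of its Gauss map vanishes. Biharmonic maps have $\Div S_2=0$ (see \cite{J87,LMO07}). Thus $\Sigma^4$ shows that the hypothesis $S_2=0$ cannot be weakened to $\Div S_2=0$.
\end{remark}

\subsection{The case $m=2$}

Here $p=1$, and \eqref{eq: P} reduces to
\begin{equation}\label{eq: P2}
P'=rY^2\cos\theta.
\end{equation}
The sign is now opposite to the one used above, and this is a real obstruction.

\begin{proposition}\label{prop: no_convex}
A closed convex surface of revolution in $\mathbb{R}^3$ with biharmonic Gauss map is a round sphere.
\end{proposition}

\begin{proof}
Let the profile curve be defined on $[0,\ell]$, with $\theta$ non-decreasing from $0$ to $\pi$. We use Lemma~\ref{lem: identities} with $a=1$ and $y=Y$. If $Y\equiv0$, then \eqref{eq: flux} gives $\kappa=\mu$ and the surface is round.

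Suppose that $Y\not\equiv0$. The function $E=Y/r$ is smooth at the poles, and \eqref{eq: E} gives $|E'(s)|\leq Cs\max_{[0,s]}|E|$ for small $s$. If $E(0)=0$, this forces $Y$ to vanish near $0$, hence everywhere. So $E(0)\neq0$. By \eqref{eq: flux}, $\int_0^\ell r^2Y\,ds=0$, and therefore $Y$ has a first zero $s_1$ in $(0,\ell)$.

{\it Case 1}. If $Y<0$ on $(0,s_1)$, then $\mu-\kappa<0$ there by \eqref{eq: flux}, and \eqref{eq: E} gives $E'\leq0$. Thus $E(s_1)\leq E(0)<0$, a contradiction.

{\it Case 2}. If $Y>0$ on $(0,s_1)$, then $P(s_1)=(r^2\kappa Y')(s_1)\leq0$. On the other hand, $P(0)=P(\ell)=0$. We integrate \eqref{eq: P2} over $(0,s_1)$ if $\theta(s_1)\leq\pi/2$, and over $(s_1,\ell)$ otherwise. Either way $P(s_1)>0$, again a contradiction.
\end{proof}

To find a closed surface we follow the profile curve beyond $s_0$, and try to close it up when $\theta$ comes back to $\pi/2$.

\begin{theorem}\label{th: surface}
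There exists an embedded, real analytic surface of revolution in $\mathbb{R}^3$, diffeomorphic to $\mathbb{S}^2$, whose Gauss map is proper biharmonic.
\end{theorem}

\begin{proof}
For $a\in(0,a_*)$, let $(s_0,\sigma)$ be the largest interval on which the solution is defined and satisfies
$$
y>0,\qquad\frac\pi2<\theta<\pi.
$$
It is not empty, by \eqref{eq: transversal}.

\smallskip
{\it Step 1. We have $\sigma<\infty$, the solution extends beyond $\sigma$, and $\theta(\sigma)<\pi$.}
By \eqref{eq: flux}, the function
$$
\Phi=r^2(\mu-\kappa)=2r\sin\theta-hr^2
$$
is positive and increasing on $(0,\sigma)$. By \eqref{eq: E}, $r^3E'$ is negative and decreasing there. Since $r\leq r(s_0)$, the derivative $E'$ is bounded above by a negative constant on $(s_0,\sigma)$. As $0<E\leq1$, it follows that $\sigma<\infty$ and that $y$ and $h$ are bounded. The inequality $\Phi\geq\Phi(s_0)>0$ then keeps $r$ away from $0$, so $y'$ is bounded too and the solution extends. If $\theta(\sigma)=\pi$, then $\theta'=-\Phi/r^2<0$ at $\sigma$, which is impossible.

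\smallskip
Thus $y(\sigma)=0$ or $\theta(\sigma)=\pi/2$. By Lemma~\ref{lem: closing}, it suffices to find $a$ for which both equalities hold. If there is no such $a$, then $(0,a_*)$ is the disjoint union of
\begin{align*}
U_1&=\{a:\ y(\sigma)=0,\ \theta(\sigma)>\pi/2\},\\
U_2&=\{a:\ y(\sigma)>0,\ \theta(\sigma)=\pi/2\}.
\end{align*}
The next three steps show that this contradicts the connectedness of $(0,a_*)$.

\smallskip
{\it Step 2. The sets $U_1$ and $U_2$ are open.}
If $a\in U_1$, then $y'(\sigma)\neq0$, because $y$ is a non-trivial solution of a linear equation of second order. If $a\in U_2$, then $\kappa(\sigma)<0$. Indeed, $\theta''(\sigma)=-Y(\sigma)<0$ by \eqref{eq: codazzi}, so $\kappa(\sigma)=0$ would imply $\theta<\pi/2$ just before $\sigma$. In both cases the solution leaves the region transversally, and openness follows from this and \eqref{eq: transversal}.

\smallskip
{\it Step 3. The set $U_2$ is not empty.}
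For the parameter $a_*$, equation \eqref{eq: P2} gives $P(s_*)>0$. If $Y(s_*)=0$, then $Y'(s_*)\leq0$, and \eqref{eq: equator} would give $P(s_*)\leq0$. Hence $Y(s_*)>0$, $\kappa(s_*)=0$ and $\theta''(s_*)<0$. For a small $\varepsilon>0$ we thus have $y>0$ on $[s_*-\varepsilon,s_*+\varepsilon]$ and $\theta(s_*+\varepsilon)<\pi/2$. For large $j$ the same is true with the parameter $a_j$ of Proposition~\ref{prop: critical}(i), and $|s_0(a_j)-s_*|<\varepsilon$. Therefore $a_j\in U_2$.

\smallskip
{\it Step 4. Small values of $a$ do not belong to $U_2$.}
For $a=0$ we have $r=\sin s$, $\theta=s$ and, by \eqref{eq: E}, $E=1$. As $a\to0$, the solutions converge to this one on compact subsets of $[0,\pi)$. Hence $s_0\to\pi/2$ and $\liminf\sigma\geq\pi$. Since $r$ decreases on $(s_0,\sigma)$, we get
\begin{equation}\label{eq: neck}
r(\sigma)\to0\qquad\text{as }a\to0.
\end{equation}
Assume that $a\in U_2$ is small. From \eqref{eq: E} and Lemma~\ref{lem: monotone}(ii),
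$$
(r^2Y')(\sigma)=a(r^3E')(\sigma)\leq a(r^3E')(s_0)\leq-\frac{a^2}{4}\int_0^{s_0}r^5\mu E\,ds\leq-\frac{a^2}{8},
$$
because the integral tends to $8/15$. From \eqref{eq: P2},
$$
P(\sigma)\leq P(s_0)=a^2\int_0^{s_0}ry^2\cos\theta\,ds\leq\frac{a^2}{2},
$$
because this integral tends to $1/3$. As $\kappa(\sigma)<0$, \eqref{eq: equator} gives $P(\sigma)\geq|\kappa(\sigma)|a^2/8$, so $|\kappa(\sigma)|\leq4$. Finally, $h(\sigma)\leq h(0)=2$, and we obtain
$$
\frac{1}{r(\sigma)}=h(\sigma)-\kappa(\sigma)\leq6.
$$
For small $a$ this contradicts \eqref{eq: neck}.
\end{proof}

\section{On the principal curvatures of the convex examples}\label{sec: ratio}

By Theorem~\ref{th: pinching}, the hypersurface $\Sigma^m$ of Theorem~\ref{th: convex} has $Q(\Sigma^m)^2>1+1/(3m-3)$. We prove an upper bound of the same order.

\begin{theorem}\label{th: ratio}
For $m\geq9$ we have
$$
Q(\Sigma^m)\leq1+\frac{9}{m-8}.
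$$
\end{theorem}

\begin{proof}
We rescale $\Sigma^m$ so that $r(s_*)=1$. This preserves the identities of Lemma~\ref{lem: identities} and the monotonicity statements of Lemma~\ref{lem: monotone}. On $[0,s_*]$ we now have $0<\kappa\leq\mu$ and $\mu\geq1$, hence $r\leq\sin\theta$. Unless otherwise indicated, integrals are taken over $[0,s_*]$.

Put $e=1-\kappa(s_*)$. By Lemma~\ref{lem: monotone}(ii), $\mu-\kappa\leq er^2$, and then \eqref{eq: codazzi} gives $\mu(0)\leq1+e/2$. The largest principal curvature is $\mu(0)$ and the smallest one is $\kappa(s_*)$, so
\begin{equation}\label{eq: Qe}
Q(\Sigma^m)\leq\frac{1+e/2}{1-e}.
\end{equation}
From \eqref{eq: flux}, $e=\int r^mY\,ds$. By the Cauchy--Schwarz inequality and $r\leq\sin\theta$,
\begin{equation}\label{eq: e}
e^2\leq\int r^mY^2\sin\theta\,ds\cdot\int r^p\,ds.
\end{equation}

We start with the first factor. Since $W(s_*)=0$, \eqref{eq: W} gives
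$$
\int r^mY^2\sin\theta\,ds=\int r^mY\kappa(\kappa+3\mu)\cos\theta\,ds.
$$
We apply the Cauchy--Schwarz inequality to the right-hand side, and use $\kappa\,ds=d\theta$ and $\kappa(\kappa+3\mu)^2\leq16\mu^3$. This leads to
\begin{align*}
\int r^mY^2\sin\theta\,ds&\leq\int\frac{r^m\kappa^2(\kappa+3\mu)^2\cos^2\theta}{\sin\theta}\,ds\\
&\leq16\int_0^{\pi/2}r^{m-3}\sin^2\theta\cos^2\theta\,d\theta\leq\frac{16I_p}{p+2},
\end{align*}
where $I_p=\int_0^{\pi/2}\sin^p\theta\,d\theta$ satisfies $I_p^2\leq I_pI_{p-1}=\pi/(2p)$.

For the second factor, consider $w=-r^{p+2}E'/E$ on $[0,s_*)$. It vanishes at $0$ and, by \eqref{eq: E} and $r\leq1$,
$$
w'=r^{p+2}\mu(p\mu-\kappa)+\frac{w^2}{r^{p+2}}\geq r^{p+2}(p-1+w^2).
$$
Hence $\int r^{p+2}\,ds\leq\pi/(2\sqrt{p-1})$. Now $ds=dr/\cos\theta$, and both $r^2$ and $1/\cos\theta$ increase with $r$. Chebyshev's integral inequality for the measure $r^p\,dr$ on $(0,1)$ therefore gives
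$$
\int r^p\,ds\leq\frac{p+3}{p+1}\int r^{p+2}\,ds\leq\frac{p+3}{p+1}\cdot\frac{\pi}{2\sqrt{p-1}}.
$$

Inserting the two estimates in \eqref{eq: e}, we get
$$
e^2\leq8\pi\sqrt{\frac\pi2}\;\frac{p+3}{(p+1)(p+2)\sqrt{p(p-1)}}\leq\frac{36}{(p-1)^2}.
$$
So $e\leq6/(m-2)$, and \eqref{eq: Qe} yields $Q(\Sigma^m)\leq(m+1)/(m-8)$.
\end{proof}

Theorems~\ref{th: pinching} and \ref{th: ratio} can be summarized as follows.

\begin{corollary}
Let $Q_m$ be the infimum of $Q(M)$ over the closed strictly convex hypersurfaces in $\mathbb{R}^{m+1}$ with proper biharmonic Gauss map. Then, for $m\geq9$,
$$
\sqrt{1+\frac{1}{3(m-1)}}\leq Q_m\leq1+\frac{9}{m-8}.
$$
In particular, no pinching constant greater than $1$ and independent of $m$ forces a hypersurface with biharmonic Gauss map to be a round sphere.
\end{corollary}

\begin{remark}
Proposition~\ref{prop: no_convex} concerns surfaces of revolution only. We do not know whether a closed convex surface in $\mathbb{R}^3$ without rotational symmetry can have proper biharmonic Gauss map.
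\end{remark}

\end{document}
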